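\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\de}{\delta}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\Gau}{\mathcal{G}}
\newcommand{\Obs}{\mathcal{E}}
\newcommand{\f}{\Omega}
\newcommand{\fc}{\Omega_{\mathrm{c}}}
\newcommand{\fsc}{\Omega_{\mathrm{sc}}}
\newcommand{\ftc}{\Omega_{\mathrm{tc}}}
\newcommand{\fpc}{\Omega_{\mathrm{pc}}}
\newcommand{\ffc}{\Omega_{\mathrm{fc}}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\hc}{\mathrm{H}_{\mathrm{c}}}
\newcommand{\hsc}{\mathrm{H}_{\mathrm{sc}}}
\newcommand{\htc}{\mathrm{H}_{\mathrm{tc}}}
\newcommand{\Rt}{R^{\mathsf{T}}}

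\begin{document}

\title[Optimal observables for Maxwell $k$-forms]
{Optimality of the linear observables for Maxwell $k$-forms
via a right inverse of the wave operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Benini proved that the standard spaces of linear observables for the vector potential
and for the Faraday tensor, in any degree, are optimal on a globally hyperbolic spacetime:
they separate configurations and, if the spacetime has a finite good cover,
they contain no redundant element. We give a short proof of this result.
The wave operator has a right inverse whose transpose preserves compactness of supports,
and this reduces non-redundancy in a few lines to ordinary Poincar\'e duality.
We use no gauge fixing, no parametrization of the solutions
and no cohomology with causally restricted support.
All degrees and dimensions are treated at once, and no finite good cover is needed.
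\end{abstract}

\maketitle

\section{Introduction}
A linear observable of a linear field theory is usually specified by a test form with compact support.
One keeps the gauge invariant test forms and divides by the image of the formal adjoint of the field operator.
In \cite{Ben16} Benini calls the resulting space {\em optimal} if it passes two tests:
\begin{description}
\item[Separability] Solutions on which all observables agree are equal, up to gauge.
\item[Non-redundancy] Observables which agree on all solutions are equal.
\end{description}
His main result \cite[Theorems 7.6 and 7.10]{Ben16} concerns two models for a $k$-form
on a globally hyperbolic spacetime $M$: the vector potential, with equation $\de\dd A=0$,
and the Faraday tensor, with equations $\dd F=0$ and $\de F=0$.
Both pass the first test, and both pass the second provided $M$ has a finite good cover.

The work lies in non-redundancy. In \cite{Ben16} one first computes de Rham cohomology
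with spacelike compact and with timelike compact support, and proves that the two are dual.
Next, solutions are parametrized through the causal propagator of $\Box=\de\dd+\dd\de$,
which for the potential requires the Lorenz gauge.
The duality then shows that a certain spacelike compact form is exact or coexact.
Finally, a second gauge fixing, with separate cases for extreme values of $k$, leads back to compact supports.
This route is also taken in \cite{Ben15} and, for spacetimes with timelike boundary, in \cite{DDL20}.
Khavkine \cite{Kha16} gave an independent homological treatment of the first step,
and the causal propagator is studied at the level of complexes in \cite{BMS23}.
Recently Costeri, Murro, Schmid and Singh \cite{CMSS26} established both properties
for Yang-Mills theory linearized around a flat connection, a twisted version of the potential with $k=1$.
They work on arbitrary globally hyperbolic spacetimes and discuss the finite good cover hypothesis,
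so we claim no priority for the observation that it can be dropped.

Our purpose is to show that all four steps can be omitted.
Instead of describing the solutions of the homogeneous equation, we solve the inhomogeneous one.
If $R$ is a right inverse of $\Box$, then $A=\de R\omega$ solves $\de\dd A=\de\omega$ for every form $\omega$.
For a suitable $R$ the transpose $\Rt$ acts on compactly supported forms.
Given a test form $\alpha$ which vanishes on all solutions, we check directly that
$\Rt\dd\alpha$ has codifferential $\alpha$ and is orthogonal to all coclosed forms.
Ordinary Poincar\'e duality gives $\Rt\dd\alpha=\dd\gamma$ with $\gamma$ compactly supported,
whence $\alpha=\de\dd\gamma$. The Faraday tensor is handled in the same way, and independently.

The only substantial results we quote for this are the splitting of globally hyperbolic spacetimes,
the existence of Green operators for $\Box$ and Poincar\'e duality. All three are used in \cite{Ben16} too.
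The operator $R$ is standard: it occurs in the gauge fixing of \cite[Lemma 7.2]{Ben16},
see also \cite[Section 2]{Kha14}. Transposing a solution operator is likewise a classical device.
What appears to be new is that this alone yields non-redundancy.
The proof of separability was already short, and we keep Benini's argument.

Sections \ref{secGeometry} and \ref{secForms} collect what we need
about Lorentzian geometry and differential forms.
Optimality is proved in Section \ref{secObservables}.
Section \ref{secCohomology}, which plays no part in that proof,
briefly recovers the cohomological theorems of \cite{Ben16} as well.

\section{Lorentzian geometry}\label{secGeometry}
Throughout, $M$ is an oriented and time-oriented globally hyperbolic spacetime
of dimension $m\geq2$, without boundary.
We write $J^\pm(S)$ for the causal future/past of $S\subseteq M$ and set $J(S)=J^+(S)\cup J^-(S)$.
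A closed set $S$ is called
\begin{enumerate}
\item[{\bf pc/fc:}] {\em past/future compact} if $S\cap J^\mp(K)$ is compact for every compact $K$;
\item[{\bf tc:}] {\em timelike compact} if it is past compact and future compact;
\item[{\bf sc:}] {\em spacelike compact} if $S\subseteq J(K)$ for some compact $K$.
\end{enumerate}

By \cite{BS05,BS06}, $M$ has a smooth spacelike Cauchy surface, and any such surface $\Sigma$
is the slice $t=0$ of a splitting $M=\bbR\times\Sigma$ in which $\partial_t$ is timelike and future-directed
and all slices $\{c\}\times\Sigma$ are spacelike Cauchy surfaces. We fix such a splitting.
The region $\{t\geq c\}$ is past compact and the region $\{t\leq c\}$ is future compact
\cite[Corollary A.5.4]{BGP07}.

We also fix a smooth function $\chi_+$ of $t$ alone, equal to $0$ for $t\ll0$ and to $1$ for $t\gg0$,
and we put $\chi_-=1-\chi_+$. Thus $\supp\chi_+$ is past compact and $\supp\chi_-$ is future compact.

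\section{Forms and Poincar\'e duality}\label{secForms}
Let $\f^k(M)$ be the space of smooth real $k$-forms, taken to be zero unless $0\leq k\leq m$,
and let $\h^k(M)$ be de Rham cohomology.
The subscripts c, pc, fc, tc, sc restrict supports, c standing for compact.
For $k$-forms whose supports have compact intersection we set
\begin{equation*}
(\alpha,\beta)=\int_M\alpha\wedge\ast\beta\,.
\end{equation*}
This pairing is symmetric, and it is non-degenerate on $\fc^k(M)\times\f^k(M)$.
By Stokes' theorem, the codifferential $\de=(-1)^k\ast^{-1}\dd\,\ast$ on $\f^k(M)$ satisfies
$(\de\alpha,\beta)=(\alpha,\dd\beta)$ whenever $\supp\alpha\cap\supp\beta$ is compact.

We use Poincar\'e duality in the following form, valid on every oriented manifold,
see \cite[Section V.4]{GHV72} or \cite[Remark 5.7]{BT82}.

\begin{theorem}\label{thmPD}
The map $[\beta]\mapsto\int_M\,\cdot\wedge\beta$ is an isomorphism
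from $\h^{m-k}(M)$ onto the algebraic dual of $\hc^k(M)$.
\end{theorem}

In terms of the pairing $(\cdot,\cdot)$ it reads as follows.

\begin{lemma}\label{lemPD}
Let $\alpha\in\fc^k(M)$ and $\beta\in\f^k(M)$.
\begin{enumerate}
\item[a.] If $\alpha$ is orthogonal to all coclosed $k$-forms, then $\alpha\in\dd\fc^{k-1}(M)$.
\item[b.] If $\alpha$ is orthogonal to all closed $k$-forms, then $\alpha\in\de\fc^{k+1}(M)$.
\item[c.] If $\beta$ is orthogonal to all coclosed $k$-forms with compact support,
then $\beta\in\dd\f^{k-1}(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Hodge star exchanges closed with coclosed forms and exact with coexact forms,
and it preserves the pairing up to sign.
In a., pairing with coexact forms gives $\dd\alpha=0$.
By surjectivity in Theorem \ref{thmPD}, every linear functional on $\hc^k(M)$ vanishes on $[\alpha]$,
so $[\alpha]=0$. Statement b.\ is a.\ applied to $\ast\alpha$.
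In c., pairing with $\de\fc^{k+1}(M)$ gives $\dd\beta=0$,
and then $[\beta]=0$ by injectivity in Theorem \ref{thmPD}.
\end{proof}

No finite good cover is involved here. That hypothesis serves to make $\hc^k(M)$
the full dual of $\h^{m-k}(M)$, which is more than we need.

\section{Classical observables for $k$-form Maxwell fields}\label{secObservables}
We fix $k\in\{1,\dots,m-1\}$. After constructing $R$ and its transpose, we treat the two models in turn.

\subsection{A right inverse of the Laplace-de Rham operator}
In every degree, $\Box=\de\dd+\dd\de$ is normally hyperbolic and formally self-adjoint.
Hence it has retarded and advanced Green operators \cite[Section 3.4]{BGP07},
which extend as follows, see \cite[Section 3]{Bar15} and \cite{San13}.

\begin{theorem}\label{thmGreen}
For every degree $p$, the operator $\Box$ is bijective on $\fpc^p(M)$ and on $\ffc^p(M)$.
The respective inverses $G_+$ and $G_-$ satisfy $\supp(G_\pm\omega)\subseteq J^\pm(\supp\omega)$.
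\end{theorem}

For $\omega\in\f^p(M)$ and $\alpha\in\fc^p(M)$ we define
\begin{equation*}
R\omega=G_+(\chi_+\omega)+G_-(\chi_-\omega)\,,\qquad
\Rt\alpha=\chi_+G_-\alpha+\chi_-G_+\alpha\,.
\end{equation*}
The next lemma is all that we shall use about the dynamics.

\begin{lemma}\label{lemR}
The form $\Rt\alpha$ has compact support, and
\begin{equation*}
\Box R\omega=\omega\,,\qquad(\Rt\alpha,\omega)=(\alpha,R\omega)\,.
\end{equation*}
\end{lemma}

\begin{proof}
The form $\chi_\pm G_\mp\alpha$ is supported in the compact set $\supp\chi_\pm\cap J^\mp(\supp\alpha)$.
The first identity follows from $\chi_++\chi_-=1$.
Since $G_\pm(\chi_\pm\omega)$ has past/future compact support,
this support meets $\supp(G_\mp\alpha)$ in a compact set. We may therefore integrate by parts:
\begin{equation*}
\big(\alpha,G_\pm(\chi_\pm\omega)\big)=\big(\Box G_\mp\alpha,G_\pm(\chi_\pm\omega)\big)
=(G_\mp\alpha,\chi_\pm\omega)\,.
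\end{equation*}
Summing over the two signs gives the second identity.
\end{proof}

\subsection{Generalized vector potential}
The solutions, the gauge transformations and the linear observables of this model are
\begin{gather*}
\Sol_A=\{A\in\f^k(M):\de\dd A=0\}\,,\qquad\Gau_A=\dd\f^{k-1}(M)\,,\\
\Obs_A=\{\alpha\in\fc^k(M):\de\alpha=0\}\,\big/\,\de\dd\fc^k(M)\,.
\end{gather*}
The value of $[\alpha]\in\Obs_A$ on $[A]\in\Sol_A/\Gau_A$ is $(\alpha,A)$.
Integration by parts shows that it does not depend on the representatives.

\begin{theorem}\label{thmA}
Let $M$ be any globally hyperbolic spacetime.
\begin{enumerate}
\item[a.] If all elements of $\Obs_A$ vanish on $[A]\in\Sol_A/\Gau_A$, then $[A]=0$.
\item[b.] If $[\alpha]\in\Obs_A$ vanishes on all of $\Sol_A/\Gau_A$, then $[\alpha]=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement a.\ is Lemma \ref{lemPD}c.
For b., let $\alpha\in\fc^k(M)$ be orthogonal to $\Sol_A$ and put $\eta=\Rt\dd\alpha\in\fc^{k+1}(M)$.
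By Lemma \ref{lemR} and the identity $\de\dd\de=\de\Box$, every $\omega\in\f^{k+1}(M)$ satisfies
\begin{equation*}
(\eta,\omega)=(\alpha,\de R\omega)\,,\qquad\de\dd(\de R\omega)=\de\omega\,.
\end{equation*}
We make two choices of $\omega$.

If $\omega$ is coclosed, then $\de R\omega\in\Sol_A$, so $(\eta,\omega)=0$.
By Lemma \ref{lemPD}a, $\eta=\dd\gamma$ for some $\gamma\in\fc^k(M)$.

If $\omega=\dd B$ with $B\in\f^k(M)$ arbitrary, then $\de R\omega-B\in\Sol_A$, so
\begin{equation*}
(\de\eta,B)=(\eta,\omega)=(\alpha,\de R\omega)=(\alpha,B)\,.
\end{equation*}
Hence $\alpha=\de\eta=\de\dd\gamma$.
\end{proof}

\subsection{Generalized Faraday tensor}
This model has no gauge freedom. Its solutions and its linear observables are
\begin{gather*}
\Sol_F=\{F\in\f^k(M):\dd F=0,\ \de F=0\}\,,\\
\Obs_F=\fc^k(M)\,\big/\,\big(\dd\fc^{k-1}(M)+\de\fc^{k+1}(M)\big)\,,
\end{gather*}
and the value of $[\alpha]\in\Obs_F$ on $F\in\Sol_F$ is $(\alpha,F)$.

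\begin{theorem}\label{thmF}
Let $M$ be any globally hyperbolic spacetime.
\begin{enumerate}
\item[a.] If all elements of $\Obs_F$ vanish on $F\in\Sol_F$, then $F=0$.
\item[b.] If $[\alpha]\in\Obs_F$ vanishes on all of $\Sol_F$, then $[\alpha]=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement a.\ is the non-degeneracy of $(\cdot,\cdot)$.
For b., let $\alpha\in\fc^k(M)$ be orthogonal to $\Sol_F$ and consider
the compactly supported forms $\alpha_1=\Rt\dd\de\alpha$ and $\alpha_2=\Rt\de\dd\alpha$.
By Lemma \ref{lemR}, every $\omega\in\f^k(M)$ satisfies
\begin{equation*}
\omega=\dd\de R\omega+\de\dd R\omega\,,\quad
(\alpha_1,\omega)=(\alpha,\dd\de R\omega)\,,\quad
(\alpha_2,\omega)=(\alpha,\de\dd R\omega)\,.
\end{equation*}
In particular $\alpha=\alpha_1+\alpha_2$.
If $\omega$ is coclosed, then $\dd\de R\omega=\omega-\de\dd R\omega$ is closed and coclosed,
so $(\alpha_1,\omega)=0$.
If $\omega$ is closed, then $\de\dd R\omega=\omega-\dd\de R\omega$ is closed and coclosed,
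so $(\alpha_2,\omega)=0$.
Parts a.\ and b.\ of Lemma \ref{lemPD} give $\alpha_1\in\dd\fc^{k-1}(M)$ and $\alpha_2\in\de\fc^{k+1}(M)$.
\end{proof}

The proof of optimality is now complete.

\section{Spacelike and timelike compact cohomologies}\label{secCohomology}
The groups $\hsc^\ast(M)$ and $\htc^\ast(M)$ are of interest in their own right.
We therefore indicate how the same cutoff gives \cite[Theorems 4.4, 5.5 and 6.2]{Ben16}.
We claim no novelty for this section.
The vanishing of cohomology with past or future compact support is Khavkine's \cite[Section 3]{Kha16},
and the passage from compact to spacelike compact supports is a variant of the one in \cite{BMS23}.

Let $\pi:M\to\Sigma$ be the projection and set $j\beta=\beta\wedge\dd\chi_+$.
Both $\pi^\ast$ and $j$ commute with $\dd$.
For compact $K\subseteq\Sigma$ one has $\pi^{-1}(K)\subseteq J(\{0\}\times K)$,
so $\pi^\ast$ maps $\fc^\ast(\Sigma)$ to $\fsc^\ast(M)$.
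The support of $\dd\chi_+$ is timelike compact, and a set which is both spacelike compact
and timelike compact is compact. Hence $j$ maps $\f^\ast(M)$ to $\ftc^{\ast+1}(M)$
and $\fsc^\ast(M)$ to $\fc^{\ast+1}(M)$.

\begin{theorem}\label{thmCohomology}
For every $p$, the following maps are isomorphisms:
\begin{enumerate}
\item[a.] $j:\h^{p}(M)\to\htc^{p+1}(M)$ and $j:\hsc^p(M)\to\hc^{p+1}(M)$;
\item[b.] $j\pi^\ast:\h^{p}(\Sigma)\to\htc^{p+1}(M)$ and $\pi^\ast:\hc^p(\Sigma)\to\hsc^p(M)$;
\item[c.] $\htc^{m-p}(M)\to\big(\hsc^p(M)\big)^\ast$, $[\beta]\mapsto\int_M\,\cdot\wedge\beta$.
\end{enumerate}
In particular, the pairing between $\hsc^p(M)$ and $\htc^{m-p}(M)$ is non-degenerate.
\end{theorem}

\begin{proof}
a. Let $C$ be the complex $\f^\ast(M)$ or $\fsc^\ast(M)$,
and let $C_\pm$ be its subcomplex of forms with past/future compact support.
Then $C_+\cap C_-$ is $\ftc^\ast(M)$ or $\fc^\ast(M)$ respectively.

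The operator $G_\pm$ preserves $C_\pm$. In the first case this is Theorem \ref{thmGreen}.
In the second, a past/future compact set $S\subseteq J(K)$ lies in $J^\pm(K')$
for the compact set $K'=K\cup(S\cap J^\mp(K))$, and so does $J^\pm(S)$.
If $\beta\in C_\pm$ is closed, then $\Box\dd G_\pm\beta=\dd\beta=0$.
Hence $\dd G_\pm\beta=0$ and $\beta=\dd\de G_\pm\beta$. Thus $C_\pm$ has no cohomology.

Now consider the short exact sequence
\begin{equation*}
0\longrightarrow C_+\cap C_-\longrightarrow C_+\oplus C_-\longrightarrow C\longrightarrow0\,,
\end{equation*}
whose maps are $\beta\mapsto(\beta,-\beta)$ and the sum.
Its connecting homomorphism is bijective, because the middle complex has no cohomology.
A closed $\beta\in C$ lifts to $(\chi_+\beta,\chi_-\beta)$,
so the connecting homomorphism sends $[\beta]$ to $[\dd\chi_+\wedge\beta]=\pm[j\beta]$.

b. The classical Poincar\'e lemmas \cite[Section I.4]{BT82} state that
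$\pi^\ast:\h^p(\Sigma)\to\h^p(M)$ and $j\pi^\ast:\hc^p(\Sigma)\to\hc^{p+1}(M)$ are isomorphisms.
The second applies because $\dd\chi_+$ is the pullback
of a compactly supported $1$-form on $\bbR$ with integral $1$. Combine them with a.

c. The pairing descends to cohomology by Stokes' theorem.
For $\alpha\in\fsc^p(M)$ and $\beta\in\f^{m-p-1}(M)$ one has
$\int_M\alpha\wedge j\beta=\pm\int_Mj\alpha\wedge\beta$, with a sign depending only on the degrees.
So a.\ identifies it, up to sign, with the pairing between $\hc^{p+1}(M)$ and $\h^{m-p-1}(M)$,
to which Theorem \ref{thmPD} applies.
The last assertion follows because linear functionals separate the points of a vector space.
\end{proof}

\begin{remark}
Integration over $t$ and restriction to $\Sigma$ are cochain maps, and they are left inverses
of $j\pi^\ast$ and $\pi^\ast$ respectively. They therefore induce the inverses of the maps in b.
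The versions of the duality involving $\de$ follow by applying the Hodge star.
\end{remark}

\end{document}
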